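# Hölder continuity and the Wiener criterion for fractional $p$-Laplace systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that vector-valued weak solutions of the fractional $p$-Laplace system with a measurable kernel are locally Hölder continuous, for all $0<s<1<p<\infty$ and with constants independent of the number of components. This answers, for power growth, a question of Behn, Diening, Nowak and Scharle. We also prove that a boundary point of an arbitrary bounded open set is regular for the system if and only if the Wiener integral diverges, and we give a modulus of continuity of Maz'ya type.

## 1. Introduction

Let $n,N\ge1$, $0<s<1<p<\infty$ and $\Lambda\ge1$. Let $k$ be a symmetric measurable kernel with
$$\Lambda^{-1}\le k(x,y)|x-y|^{n+sp}\le\Lambda .$$
Write $d\mu=k(x,y)\,dx\,dy$ and $\delta f=f(x)-f(y)$. A map $u:\mathbb R^n\to\mathbb R^N$ is a *weak solution* in an open set $\Omega$ if $u\in W^{s,p}_{\rm loc}(\Omega)$, the tail $\int|u|^{p-1}(1+|y|)^{-n-sp}dy$ is finite, and
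$$\mathcal E(u,\varphi):=\iint|\delta u|^{p-2}\,\delta u\cdot\delta\varphi\,d\mu=0\qquad\text{for all }\varphi\in C_c^\infty(\Omega;\mathbb R^N).\tag{1.1}$$

### Previous results

For $N=1$, Hölder continuity is due to Di Castro, Kuusi and Palatucci [7]. The Wiener criterion is due to Kim, Lee and Lee [13, 14], and a quantitative version to Kim, Lee and Weidner [15]. These results cover systems when $p=2$, because the components then decouple. When $sp>n$, interior continuity follows from Morrey's embedding.

For systems with general $p$, the best result I know is the local boundedness theorem of Behn, Diening, Nowak and Scharle [1], which allows Orlicz growth. They ask whether Hölder regularity holds [1, §1.2]. Other results on nonlocal systems concern different structures, such as a linear leading operator [4] or partial regularity under quadratic growth [6]. I know of no Wiener criterion for (1.1) with $N>1$, $p\ne2$ and $sp\le n$.

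The obstacle is that each component solves a linear equation with weight $|\delta u|^{p-2}k$, and the other components can make this weight degenerate. The scalar weak Harnack inequality and comparison principle are therefore unavailable. Since $k$ is only measurable, one cannot differentiate the system either.

### New results

Fix $x_0$ and write $B_r=B_r(x_0)$. Let $\omega_r$ be the probability measure on $\mathbb R^n$ with density proportional to $\max(r,|y-x_0|)^{-n-sp}$. For $c\in\mathbb R^N$ put
$$T(c,r)=\Big(\int|u-c|^{p-1}d\omega_r\Big)^{1/(p-1)},\qquad T(r)=\min_cT(c,r).$$
Unless stated otherwise, constants depend only on $n,s,p,\Lambda$. In particular they do not depend on $N$.

**Theorem A.** *There are $\alpha>0$ and $C$ such that every weak solution in $\Omega$ satisfies*
$$\operatorname*{ess\,osc}_{B_r}u\le C(r/R)^\alpha\,T(R)\qquad\text{whenever }B_{2R}\Subset\Omega,\ 0<r\le R/2 .$$
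*In particular, $u$ has a representative in $C^{0,\alpha}_{\rm loc}(\Omega;\mathbb R^N)$, and bounded solutions in $\mathbb R^n$ are constant.*

Now let $\Omega$ be bounded, and let $W_0^{s,p}(\Omega)$ be the closure of $C_c^\infty(\Omega)$ in $W^{s,p}(\mathbb R^n)$. A *datum* is a continuous map $g:\mathbb R^n\to\mathbb R^N$ with $\iint_{\Omega\times\mathbb R^n}|\delta g|^pd\mu<\infty$. Minimizing the strictly convex energy gives a unique weak solution $u$ with $u-g\in W^{s,p}_0(\Omega;\mathbb R^N)$. A point $x_0\in\partial\Omega$ is *regular* if $u(x)\to g(x_0)$ as $\Omega\ni x\to x_0$, for every datum $g$.

For a compact set $E$ in a ball $B$, let $\operatorname{cap}(E,B)$ be the infimum of $[v]^p_{W^{s,p}(\mathbb R^n)}$ over $v\in C_c^\infty(B)$ with $v\ge1$ on $E$. Put
$$\gamma(\rho)=\Big(\frac{\operatorname{cap}(\overline{B_\rho}\setminus\Omega,B_{2\rho})}{\rho^{n-sp}}\Big)^{1/(p-1)}.$$
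By scaling, $\gamma\le C$.

**Theorem B.** *Let $x_0\in\partial\Omega$. For every datum $g$ and $0<r\le R/4$,*
$$\sup_{\Omega\cap B_r}|u-g(x_0)|\le C\sup_{B_{2R}}|g-g(x_0)|+C\,T(g(x_0),R)\exp\Big(-\frac1C\int_r^R\gamma(\rho)\frac{d\rho}\rho\Big).\tag{1.2}$$
*Moreover, $x_0$ is regular if and only if $\int_0^1\gamma(\rho)\,d\rho/\rho=\infty$.*

Thus the regular points depend neither on $N$ nor on $k$. Necessity follows at once from the scalar theorem. What is new in Theorem B is sufficiency, with the sharp exponent $1/(p-1)$, and the estimate (1.2). Our constants are not uniform as $s\to1$, and we make no claim about local systems or Orlicz growth.

### Method

The main idea comes from [13, §4]. There the tail at one scale is bounded by a geometrically weighted sum of the drops of $\sup u$ at earlier scales. After summing over scales, both the drops and the tails telescope.

We apply this summation to $\sup\Phi(u)$ for a strictly convex function $\Phi$. In place of the weak Harnack inequality, we show that this supremum must drop whenever the values of $u$ are spread out and the tail is small (§3). At the boundary we also show that the values of $u$ lie in a cone (§4), so that $u$ is controlled in every direction where $|u|$ is nearly maximal.

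The use of convex functions of the solution goes back to the theory of diagonal systems [10, 12]. The use of long-range interactions as an extra coercive term follows [3, 5]. The capacity estimate in §7 adapts the scheme of [9, 13].

## 2. Preliminaries

We take $x_0=0$. Suprema are essential suprema. We write
$$\bar f=\max(f(x),f(y)),\qquad a=|\delta u|^{p-2},\qquad \langle\xi\rangle=(1+|\xi|^2)^{1/2},\qquad r_j=4^{-j},$$
with $a=0$ where $\delta u=0$.

For $\rho\le r$ we have $\omega_\rho\le(r/\rho)^n\omega_r$, and $\omega_\rho=(\rho/r)^{sp}\omega_r$ outside $B_r$. Hence
$$T(c,\rho)\le(r/\rho)^{n/(p-1)}T(c,r),\tag{2.1}$$
$$T(c,\rho)^{p-1}\le\int_{B_r}|u-c|^{p-1}d\omega_\rho+(\rho/r)^{sp}T(c,r)^{p-1}.\tag{2.2}$$
Also $T(c',r)\le C(T(c,r)+|c-c'|)$.

We use three standard facts; see [8] and [11, Lemmas 7.1 and 6.1].

* **(S)** There is $\chi>1$ such that $\|v\|^p_{L^{\chi p}(B_\rho)}\le C\big([v]^p_{W^{s,p}(B_\rho)}+\|v\|^p_{L^p(B_\rho)}\big)$ for $\frac14\le\rho\le2$.
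* **(I1)** If $0\le y_{j+1}\le Ab^jy_j^{1+\nu}$ with $b>1$, $\nu>0$, and $y_0\le A^{-1/\nu}b^{-1/\nu^2}$, then $y_j\to0$.
* **(I2)** Let $F\ge0$ be bounded on $[\rho_0,\rho_1]$ and let $q\in(0,1)$. If $F(\rho)\le qF(R)+A(R-\rho)^{-m}$ whenever $\rho<R$, then $F(\rho_0)\le C(q,m)A(\rho_1-\rho_0)^{-m}$.

The following class lets us treat the interior and the boundary together. Throughout, $Z\subset\mathbb R^N$ is either empty or a ball $Z_l=\{|\xi|\le l\}$ with $l>0$.

**Definition.** Let $B$ be a ball and $G=\{x\in B:u(x)\notin Z\}$. We write $u\in\mathcal S(B,Z)$ if:

* $u\in L^p(B)$, $u$ has finite tail, and $\iint_{G\times B}|\delta u|^pd\mu<\infty$;
* $\mathcal E(u,\varphi)=0$ for every *admissible* $\varphi$. This means that $\varphi\in W^{s,p}(\mathbb R^n;\mathbb R^N)$ has compact support in $B$ and $|\varphi|\le C_\varphi(1+|u|)\mathbf 1_G$ for some constant $C_\varphi$.

The class is preserved by restriction to smaller balls and by translations and dilations in $x$, which change $k$ but not $\Lambda$. It is also preserved by multiplying $u$ and $Z$ by the same positive number.

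**Lemma 1.** *(a) A weak solution in $\Omega$ belongs to $\mathcal S(B,\emptyset)$ for every $B\Subset\Omega$.*

*(b) Let $u$ be the solution with datum $g$, let $B$ be any ball, and let $l>\sup_B|g|$. Then $u\in\mathcal S(B,Z_l)$, and every admissible $\varphi$ belongs to $W_0^{s,p}(\Omega;\mathbb R^N)$.*

*Proof.* Part (a) follows by density. In (b), $G\subset\Omega$ up to a null set, so the integrability conditions hold. On $G$, the function $1+|u|$ is bounded by a multiple of $|u-g|$. Thus $|\varphi|\le C'|u-g|$ for some $C'$.

Choose $w_i\in C_c^\infty(\Omega;\mathbb R^N)$ converging to $u-g$ in $W^{s,p}$, and truncate each component of $\varphi$ at $\pm C'|w_i|$. The truncations have compact support in $\Omega$, are bounded in $W^{s,p}$, and converge to $\varphi$ in $L^p$. Since $W^{s,p}_0(\Omega)$ is weakly closed, it contains $\varphi$. Finally, $\mathcal E(u,\cdot)$ vanishes on this space by continuity. ∎

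Our test functions have the form $F(x,u(x))$, with $F(x,\xi)=0$ for $\xi\in Z$. On $B\times B$ they satisfy $|\delta\varphi|\le C_\varphi\big(|\delta u|+(1+|u(x)|)|x-y|\big)$, and $\delta\varphi=0$ unless $x$ or $y$ lies in $G$. So they belong to $W^{s,p}$.

For $\frac14\le\rho<R\le2$, a *cutoff for $(\rho,R)$* is a function $0\le\eta\le1$ that equals $1$ on $B_\rho$, vanishes outside $B_{(\rho+R)/2}$, and has $|\nabla\eta|\le2/(R-\rho)$. If $\eta(x)\ge\eta(y)$, then for any map $F$,
$$a\,\delta u\cdot\delta(\eta^pF(u))\ge\eta(x)^pa\,\delta u\cdot\delta F(u)-p|F(u(y))|\,\eta(x)^{p-1}|\delta\eta|\,|\delta u|^{p-1}.\tag{2.3}$$
For $x\in\operatorname{supp}\eta$ and $y\notin B_R$,
$$k(x,y)\le C(R-\rho)^{-n-sp}\max(1,|y|)^{-n-sp}.\tag{2.4}$$

For $h>0$ let $\theta_h(\xi)=(1-h/|\xi|)_+$. The map $\theta_h(\xi)\xi$ is the shortening operator of [1]. With $\theta=\theta_h(u)$,
$$\delta(\theta u)\cdot\delta u=\tfrac12(\theta(x)+\theta(y))|\delta u|^2+\tfrac12\,\delta\theta\,\delta(|u|^2)\ge\tfrac12\bar\theta|\delta u|^2.\tag{2.5}$$

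The next lemma is essentially from [1]. We include a proof to cover the boundary case.

**Lemma 2.** *Every $u\in\mathcal S(B_2,Z)$ is bounded in $B_1$.*

*Proof.* Let $h>T(0,1)$ be so large that $Z\subset Z_h$, and let $1\le\rho<R\le2$. Test with $\eta^p\theta u$, where $\theta=\theta_h(u)$ and $\eta$ is a cutoff for $(\rho,R)$. By (2.3), (2.5) and Young's inequality, the integrand for $x,y\in B_R$ with $\eta(x)\ge\eta(y)$ is at least
$$\tfrac14\bar\theta\,\eta(x)^p|\delta u|^p-C\theta(y)|u(y)|^p|\delta\eta|^p.$$
Estimating the remaining pairs by (2.4) and $h>T(0,1)$ gives
$$\iint_{B_\rho\times B_\rho}\bar\theta|\delta u|^pd\mu\le C(R-\rho)^{-n-p}\int_{B_R\cap\{|u|>h\}}|u|^p.$$
Put $\rho_j=1+2^{-j}$, $h_j=(2-2^{-j})h$, $E_j=B_{\rho_j}\cap\{|u|>h_j\}$ and $y_j=h^{-p}\int_{E_j}|u|^p$. Then $|E_j|\le y_j$.

Let $v=(|u|-\frac12(h_j+h_{j+1}))_+$. We have $\theta_{h_j}(u)\ge2^{-j-3}$ where $v>0$, and $v\ge2^{-j-3}|u|$ on $E_{j+1}$. The last display at level $h_j$, together with (S) for $v$ and Hölder's inequality, gives $y_{j+1}\le C^{j+1}y_j^{2-1/\chi}$. Since $y_0\to0$ as $h\to\infty$, (I1) shows that $|u|\le2h$ in $B_1$ for large $h$. ∎

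## 3. A De Giorgi lemma for convex functions of the solution

We use the functions
$$\Phi(\xi)=\lambda\langle\xi-c\rangle+H(\xi),\qquad\tfrac14\le\lambda\le1,\qquad H\equiv0\ \text{ or }\ H(\xi)=2(|\xi|-|c|).\tag{3.1}$$
The second choice of $H$ is allowed only when $Z\ne\emptyset$. Then $\Phi$ is convex and $3$-Lipschitz, and $\nabla\Phi$ is Lipschitz on $\mathbb R^N\setminus Z$. For $\xi\notin Z$ put
$$D(\xi,\zeta)=\Phi(\zeta)-\Phi(\xi)-\nabla\Phi(\xi)\cdot(\zeta-\xi)\ge0.$$
If $|\xi-c|\le Q$ and $Q\ge1$, then
$$D(\xi,\zeta)\ge(6Q)^{-3}\min(|\zeta-\xi|^2,|\zeta-\xi|).\tag{3.2}$$
For $|\zeta-\xi|\le1$ this follows from $\nabla^2\langle\cdot\rangle\ge\langle\cdot\rangle^{-3}I$ and the convexity of $H$. For other $\zeta$ it follows by convexity along rays from $\xi$.

Set
$$\beta=\min(1,p-1),\qquad\Gamma(t)=\min(t^p,t^{p-1}).$$
With $f=\Phi(u)$, the bound $|\delta f|\le3|\delta u|$ gives
$$a|\delta f|\le3|\delta f|^{p-1}\qquad\text{if }p\le2.\tag{3.3}$$

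**Lemma 3.** *Let $u\in\mathcal S(B_1,Z)$ be bounded in $B_1$, and let $f=\Phi(u)$. Let $P\in\mathbb R$, $0<t\le1$, $Q\ge1$ and $\tau\ge0$. Put $A=B_{1/2}\cap\{f>P-t\}$. Assume that*

*(a) $f\le P$ in $B_1$, and $\Phi\le P-t$ on $Z$;*

*(b) $|u-c|\le Q$ on $B_1\cap\{f>P-2t\}$;*

*(c) $\int_{|y|\ge1}a\,(f(y)-f(x))_+|y|^{-n-sp}dy\le\tau$ for a.e. $x\in A$.*

*Define the spread of $u$ by*
$$\sigma=\min_{|\xi-c|\le Q}\ \frac1{|B_1|}\int_{B_1}\Gamma(|u-\xi|).$$
*For each $\vartheta\in(0,1]$ there is $C_\vartheta$ such that $f\le P-t/2$ in $B_{1/4}$, provided that*
$$C_\vartheta Q^{C_\vartheta}(t^\beta+\tau)|A|^{\vartheta(1-1/\chi)}\le t^{\vartheta p}\sigma^{1-\vartheta}.\tag{3.4}$$
*Here $\sigma^0=1$.*

*Proof.* Let $b(x)=t\min(1,(4|x|-1)_+)$. For $0\le h\le t/2$ put
$$z=(f-b-P+t-h)_+\mathbf 1_{B_1},\qquad A_h=\{z>0\}\subset A.$$
Then $0\le z\le t$, and $z=0$ where $u\in Z$. Test with $\varphi=z^p\nabla\Phi(u)$, understood as $0$ where $z=0$. By the definition of $D$,
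$$\delta u\cdot\delta\varphi=\delta f\,\delta(z^p)+z(x)^pD(u(x),u(y))+z(y)^pD(u(y),u(x)).\tag{3.5}$$

*Pairs in $B_1\times B_1$.* By (b) and (3.2), the last two terms of (3.5), multiplied by $a$, add up to at least $(6Q)^{-3}\bar z^p\Gamma(|\delta u|)$.

In $B_1$, $z$ is a nondecreasing function of $f-b$. So the first term of (3.5) can be negative only if $\bar z>0$ and $\delta f$ and $\delta f-\delta b$ have opposite signs. In that case
$$|\delta f|\le|\delta b|\le t\qquad\text{and}\qquad|\delta z|\le|\delta b|.$$
Both points then lie in $\{f>P-2t\}$. Hence $|\delta u|\le2Q$ and $|\delta u|^p\le2Q\,\Gamma(|\delta u|)$. Moreover,
$$a|\delta f|\,|\delta(z^p)|\le p\bar z^{p-1}a|\delta f|\,|\delta b|.$$
If $p\le2$, the right side is at most $Ct^{p-1}|\delta b|^p$, by (3.3). If $p>2$, Young's inequality bounds it by
$$p(\bar z|\delta u|)^{p-2}\,\bar z|\delta b|^2\le\tfrac12(6Q)^{-3}\bar z^p\Gamma(|\delta u|)+CQ^Ct^{p/2}|\delta b|^p.$$
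Since $|\delta b|\le4t|x-y|$, we have in all cases
$$a\,\delta u\cdot\delta\varphi\ge\tfrac12(6Q)^{-3}\bar z^p\Gamma(|\delta u|)-CQ^Ct^{p+\beta}|x-y|^p\mathbf 1_{\{\bar z>0\}}.$$

*Pairs with $x\in A_h$ and $y\notin B_1$.* Here (3.5) gives $a\,\delta u\cdot\delta\varphi\ge-t^pa\,(f(y)-f(x))_+$. Also $k(x,y)\le C|y|^{-n-sp}$.

Integrating, we obtain
$$I:=\iint_{B_1\times B_1}\bar z^p\Gamma(|\delta u|)\,d\mu\le CQ^Ct^p(t^\beta+\tau)|A_h|.$$

*Two lower bounds for $I$.* The kernel is bounded below on $B_1\times B_1$, and $|u-c|\le Q$ on $A_h$. Therefore
$$\sigma\int z^p\le CI.$$
Next, $|\delta z|\le\min(1,3|\delta u|)+|\delta b|$ on $B_1\times B_1$. Thus $|\delta(z^2)|^p\le C\bar z^p(\Gamma(|\delta u|)+|\delta b|^p)$, and (S) gives
$$\|z^2\|^p_{L^{\chi p}}\le CI+Ct^{2p}|A_h|.$$
Consequently, with $\Xi=CQ^Ct^p(t^\beta+\tau)$ and $h<h'\le t/2$,
$$\sigma(h'-h)^p|A_{h'}|\le\Xi|A_h|,\qquad(h'-h)^{2p}|A_{h'}|^{1/\chi}\le\Xi|A_h|.$$

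*Iteration.* We may assume $|A|>0$, so that $\sigma^{1-\vartheta}>0$ by (3.4). Take the geometric mean of the last two inequalities with weights $1-\vartheta$ and $\vartheta$. Put $\nu=\vartheta(1-1/\chi)$, $h_j=(1-2^{-j})t/2$ and $y_j=|A_{h_j}|$. Then
$$y_{j+1}^{1-\nu}\le C4^{pj}\,\Xi\,t^{-p-\vartheta p}\sigma^{\vartheta-1}y_j.$$
By (I1), $y_j\to0$ if $\Xi\,t^{-p-\vartheta p}\sigma^{\vartheta-1}y_0^\nu$ is smaller than a constant depending on $\vartheta$. Condition (3.4) ensures this. Hence $|A_{t/2}|=0$, and the lemma follows because $b=0$ in $B_{1/4}$. ∎

## 4. The cone estimate

**Lemma 4.** *Let $u\in\mathcal S(B_2,Z)$. Suppose that either*

*(i) $Z=\emptyset$, $H\equiv0$ and $c$ is arbitrary; or*

*(ii) $Z=Z_l$, $H(\xi)=2(|\xi|-|c|)$ and $|c|\ge3l$.*

*Then $\frac12|u-c|+H(u)\le C\,T(c,1)$ in $B_{1/2}$.*

*Proof.* Put $T=T(c,1)$ and
$$F(\rho)=\sup_{B_\rho}\big(\rho|u-c|+H(u)\big)_+,\qquad\tfrac12\le\rho\le1.$$
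The coefficient of $|u-c|$ varies with the radius; this is what will give hypothesis (b) of Lemma 3. The function $F$ is nondecreasing, and it is bounded by Lemma 2. By (I2) it suffices to prove
$$F(\rho)\le\tfrac{39}{40}F(R)+Cd^{-C}T,\qquad d=R-\rho>0.\tag{4.1}$$
This is trivial if $F(R)=0$. Otherwise multiply $u$, $c$ and $Z$ by a constant so that $F(R)=10$. We may assume $T\le C_1^{-1}d^{C_1}$ for a large constant $C_1$, since otherwise (4.1) is again trivial.

Fix $x_1\in B_\rho$. We apply Lemma 3 in $B_d(x_1)\subset B_R$, rescaled to the unit ball, with
$$\lambda=\rho,\qquad P=\tfrac{41}4,\qquad t=1,\qquad Q=10/d,\qquad\vartheta=1.$$

*Hypothesis (a).* Where $|u-c|\ge2$ we have $\langle u-c\rangle\le|u-c|+\frac14$, so $f\le P$. Where $|u-c|<2$ we have $f\le\sqrt5+4<P$. In case (ii), on $Z$ we have $\Phi\le1+(|c|+l)+2(l-|c|)\le1$.

*Hypothesis (b).* If $f>P-2$, then $\rho|u-c|+H(u)>0$. Since $R|u-c|+H(u)\le10$, we get $d|u-c|\le10$.

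*Hypothesis (c).* We have $a|\delta f|\le3|\delta u|^{p-1}$. Also $|y-x_1|\ge\frac d2\max(1,|y|)$ outside $B_d(x_1)$. So we may take $\tau=C(Q^{p-1}+d^{-n}T^{p-1})\le Cd^{-C}$.

Finally, $f>P-1$ implies $|u-c|>1$. The rescaled set $A$ therefore has measure at most $Cd^{-n}T^{p-1}$, and (3.4) holds if $C_1$ is large. Hence $f\le\frac{39}4$ in $B_{d/4}(x_1)$. As $x_1\in B_\rho$ was arbitrary, $F(\rho)\le\frac{39}4$, which proves (4.1). ∎

## 5. Summation over scales and proof of Theorem A

**Proposition 5.** *For all $Q\ge1$ and $\varepsilon>0$ there is an integer $J=J(Q,\varepsilon)$ with the following property. Let $u\in\mathcal S(B_2,Z)$, let $\Phi$ be as in (3.1), and let $P_*\in\mathbb R$. Assume that*

*(i) $T(c,1)\le Q$;*

*(ii) $\Phi\le P_*-1$ on $Z$;*

*(iii) $|u-c|\le Q$ on $B_{1/4}\cap\{\Phi(u)>P_*-2\}$.*

*Then either $\sup_{B_{r_J}}\Phi(u)<P_*$, or $T(r_j)\le\varepsilon$ for some $1\le j\le J$.*

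*Proof.* In this proof constants may depend on $Q$, but not on $J$. Put
$$f=\Phi(u),\qquad P_j=\sup_{B_{r_j}}f,\qquad\Delta_j=P_j-P_{j+1}\ge0.$$
Suppose that $P_J\ge P_*$. By (iii), $|P_j|\le1+3Q$ for $1\le j\le J$. Hence
$$\sum_{1\le j<J}\Delta_j\le C.\tag{5.1}$$

*Step 1: summing the tails.* Let $1\le j<J$ and $0<t\le1$. We apply Lemma 3 to $u(r_j\,\cdot)$ with $P=P_j$. Hypotheses (a) and (b) follow from (ii) and (iii).

To check (c), let $x\in B_{r_j}$ satisfy $f(x)>P_j-t$. Suppose that $y\in B_{r_i}\setminus B_{r_{i+1}}$ with $1\le i<j$, and that $f(y)>f(x)$. Then $|\delta u|\le2Q$ by (iii). Using this if $p>2$, and (3.3) if $p\le2$, we get
$$a\,(f(y)-f(x))\le C(f(y)-f(x))^\beta\le C\big(t^\beta+(P_i-P_j)^\beta\big).$$
For $y\notin B_{1/4}$ we use $a|\delta f|\le C(1+|u(y)-c|^{p-1})$ and (i). Thus (c) holds with $\tau=C(t^\beta+e_j)$, where
$$e_j=4^{-spj}+\sum_{1\le i<j}4^{-sp(j-i)}(P_i-P_j)^\beta\le4^{-spj}+C\sum_{1\le i<j}4^{-sp(j-i)}\Delta_i^\beta .$$
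The last inequality uses $\beta\le1$. By (5.1) and Hölder's inequality,
$$e_j\le C,\qquad\sum_{1\le j<J}(e_j+\Delta_j^\beta)\le CJ^{1-\beta}.\tag{5.2}$$
Let $\sigma_j$ be the spread of $u(r_j\,\cdot)$. Lemma 3 with $\vartheta=\beta/(2p)$ says that
$$C(t^\beta+e_j)\le t^{\beta/2}\sigma_j^{1-\vartheta}\quad\Longrightarrow\quad\Delta_j\ge t/2.\tag{5.3}$$

*Step 2: $T(c,r_j)$ stays bounded.* By (5.3) with $t=1$, we have $\sigma_j\le C$ unless $\Delta_j\ge\frac12$. By (5.1), the latter happens for at most $C$ indices.

Let $m_j$ be the mean of $|u-c|^{p-1}$ over $B_{r_j}$. Then
$$m_0\le C,\qquad m_j\le C(1+\sigma_j),\qquad m_j\le4^nm_{j-1}.$$
Use the third bound at the exceptional indices and the second at all others. This gives $m_j\le C$ for all $j<J$. Summing over annuli and using (i), we get
$$T(c,r_j)\le C\qquad(j<J).\tag{5.4}$$

*Step 3: a scale with small spread.* Fix $t\in(0,1]$. If $J$ is large in terms of $t$, then (5.2) gives an index $1\le j<J/2$ with $e_j+\Delta_j^\beta<(t/2)^\beta$. By (5.3), $\sigma_j\le Ct^{\beta/2}$.

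Let $c'$ attain the minimum defining $\sigma_j$. For $v\ge0$ and $0<\eta\le1$ we have $v^{p-1}\le\eta^{p-1}+\Gamma(v)/\eta$. Taking $\eta=t^{\beta/4}$, we see that the mean of $|u-c'|^{p-1}$ over $B_{r_j}$ is at most $Ct^{\beta^2/4}$. Since $|c'-c|\le Q$, (2.2) and (5.4) give
$$T(c',r_{j+i})^{p-1}\le C4^{ni}t^{\beta^2/4}+C4^{-spi}\qquad(i\ge0).$$
Choose first $i$ and then $t$ so that the right side is at most $\varepsilon^{p-1}$. Finally choose $J\ge2i$ large enough for this $t$. ∎

**Proof of Theorem A.** Scale so that $R=1$. If $T(1)=0$, then $u$ is constant. Otherwise normalize $T(1)=T(c,1)=1$. Lemma 4(i) gives $|u-c|\le C$ in $B_{1/2}$.

Apply Proposition 5 with $Z=\emptyset$, $\Phi(\xi)=\langle\xi-c\rangle$, $P_*=1$ and $\varepsilon=\frac12$. The first alternative is impossible because $\Phi\ge1$. So $T(r_j)\le\frac12T(1)$ for some $1\le j\le J$.

This statement is invariant under scaling, so it can be iterated. Using (2.1) for the intermediate radii, we get $T(r)\le Cr^\alpha T(1)$ for $r\le1$, with $\alpha=1/(2J)$. Lemma 4(i) at scale $2r$ gives $\operatorname{osc}_{B_r}u\le CT(2r)$, which proves the estimate. For a bounded solution in $\mathbb R^n$, let $R\to\infty$. ∎

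## 6. Summability of the excess at the boundary

In this section $u\in\mathcal S(B_2,Z_l)$. Put $M(r)=\sup_{B_r}|u|$ and $M=M(\frac14)$. Lemma 4(ii) with any $c$ of length $3l$ gives
$$M\le C(l+T(0,1)).\tag{6.1}$$
For every $c$ we have $|u-c|\ge|c|-M$ in $B_{1/4}$, and hence
$$|c|\le M+CT(c,1).\tag{6.2}$$

**Lemma 6.** *There is $C_0$ such that the following holds for every sufficiently large $K$. If $T(c,1)\le1$ and $M\ge K\max(1,l)$, then*
$$|c|\ge3l,\qquad\big|M-|c|\big|\le C_0,\qquad\tfrac12|u-c|+2(|u|-|c|)\le C_0\ \text{ in }B_{1/2}.$$

*Proof.* If $|c|<3l$, then (6.1) gives $M\le C(1+l)$, which is impossible for large $K$. So Lemma 4(ii) applies. Together with (6.2), it gives the other two claims. ∎

We fix $K$ large in terms of $C_0$, as required below, and put $K_1=10K$.

**Lemma 7.** *There is $J$ such that, if $M\ge K_1l$, then for some $1\le j\le J$*
$$T(r_j)\le\tfrac12T(1)\qquad\text{or}\qquad T(1)\le M-M(r_j/4).$$

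*Proof.* We may assume $T(1)>0$.

*Case 1: $M\ge KT(1)$.* Normalize $T(1)=T(c,1)=1$, so that Lemma 6 applies. Take
$$\Phi(\xi)=\tfrac14\langle\xi-c\rangle+2(|\xi|-|c|),\qquad P_*=2(M-|c|)-2\ge-2C_0-2.$$
In $B_{1/4}$ we have $\Phi(u)\le\frac14+C_0-\frac14|u-c|$. So hypotheses (i) and (iii) of Proposition 5 hold with $Q=12C_0+20$.

Hypothesis (ii) follows from $\frac14(1+|c|+l)+2l+3\le2M$. This holds for large $K$, because $|c|\le M+C_0$ and $M\ge K\max(1,l)$.

Take $\varepsilon=\frac12$. Then either $T(r_j)\le\frac12$ for some $1\le j\le J$, or $2(M(r_J)-|c|)<P_*$. The latter says that $M(r_J)<M-1$.

*Case 2: $M<KT(1)$.* Normalize $T(1)=10$. Then $M\le10K$ and $l\le1$. By (6.2), $T(0,1)\le CK$. Apply Proposition 5 with
$$c=0,\qquad\Phi(\xi)=\langle\xi\rangle,\qquad P_*=3,\qquad Q=CK,\qquad\varepsilon=5,$$
and call the resulting integer $J'$. Either $T(r_j)\le5$ for some $1\le j\le J'$, or $|u|\le3$ in $B_{r_{J'}}$. In the latter case, (2.1) and (2.2) give
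$$T(r_{J'+i})^{p-1}\le3^{p-1}+4^{nJ'-spi}Q^{p-1}\le5^{p-1}$$
for a fixed large $i$. Enlarging $J$ to at least $J'+i$ completes the proof. ∎

Write $T_j=T(r_j)$ and $M_j=M(r_j/4)$.

**Corollary 8.** *If $M_{j_*}\ge K_1l$, then*
$$\sum_{j=i}^{j_*}T_j\le C(T_i+M_i)\qquad\text{for all }0\le i\le j_*.$$

*Proof.* Lemma 7 applies at every scale $r_j$ with $j\le j_*$. Starting from $j_0=i$, it produces indices with $1\le j_{m+1}-j_m\le J$; we stop at the first one exceeding $j_*$. In both alternatives,
$$T_{j_{m+1}}\le\tfrac12T_{j_m}+C(M_{j_m}-M_{j_{m+1}}),$$
where the second alternative uses (2.1). Summing gives $\sum_mT_{j_m}\le C(T_i+M_i)$. By (2.1), $T_j\le CT_{j_m}$ for $j_m\le j<j_{m+1}$, and the claim follows. ∎

## 7. The capacity estimate and proof of Theorem B

Let $u$ be the solution with datum $g$, where $g(0)=0$, and let $l>\sup_{B_2}|g|$. By Lemma 1, $u\in\mathcal S(B_2,Z_l)$.

**Lemma 9.** *If $M\ge Kl$, then $\gamma(r)M\le C\,T(1)$ for all $r\in[\frac1{32},\frac18]$.*

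*Proof.* By homogeneity, it suffices to prove $\gamma(r)M\le C$ whenever $T(c,1)\le1$ for some $c$. Since $\gamma\le C$, we may assume $M\ge K$. Put $L=|c|$. By Lemma 6, for large $K$,
$$L\ge\max(3l,\ M/2,\ 4),\qquad|u|\le2L\ \text{ in }B_{1/2}.$$
We must show that $\operatorname{cap}(\overline{B_r}\setminus\Omega,B_{2r})\le CL^{1-p}$.

*Step 1: a monotone vector field.* Let $0<\kappa<\beta$ be a small constant, fixed in Step 2. Put
$$F_1(\xi)=\big(1-(1+|\xi|)^{-\kappa}\big)\frac\xi{|\xi|},\qquad F(\xi)=\theta_{L/3}(\xi)^2F_1(\xi-c)+\frac{14}L\theta_{L/3}(\xi)\,\xi,$$
with $F_1(0)=0$. Write $\theta=\theta_{L/3}(u)$ and $V=1+|u-c|$. The map $F$ is Lipschitz and vanishes on $Z_l$. In $B_{1/2}$ we have $|F(u)|\le29\,\theta$ and $V\le4L$.

We have $|F_1|\le1$ and $\nabla F_1(\xi)\ge\kappa(1+|\xi|)^{-1-\kappa}I$. Also $|\delta(\theta^2)|\le6\bar\theta|\delta u|/L$, because $\theta_{L/3}$ is $(3/L)$-Lipschitz. Combining these with (2.5),
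$$\delta F(u)\cdot\delta u\ge\Big(\kappa\bar\theta^2\bar V^{-1-\kappa}-\frac{6\bar\theta}L+\frac{7\bar\theta}L\Big)|\delta u|^2.$$
If $\bar\theta<\frac13$, then $|u(x)|<L/2$, and so $\bar V^{-1-\kappa}\le2/L$. Therefore, in all cases,
$$\delta F(u)\cdot\delta u\ge\frac\kappa3\,w\,|\delta u|^2,\qquad w:=\bar\theta\big(\bar V^{-1-\kappa}+L^{-1}\big).\tag{7.1}$$

*Step 2: an energy bound.* For $\frac14\le\rho\le\frac12$ put
$$X(\rho)=\iint_{B_\rho\times B_\rho}w|\delta u|^pd\mu.$$
This is finite, since $w$ is bounded and vanishes unless $x$ or $y$ lies in $G$.

For $\rho<R\le\frac12$, test with $\eta^pF(u)$, where $\eta$ is a cutoff for $(\rho,R)$. Put $q=(1+\kappa)(p-1)$. By (2.3), (7.1) and Young's inequality, the integrand on $B_R\times B_R$ is at least
$$\frac\kappa6\,w\,\bar\eta^p|\delta u|^p-C\bar V^q|\delta\eta|^p.$$
By (2.4) and $T(c,1)\le1$, the remaining pairs contribute at most $C(R-\rho)^{-n-sp}$ in absolute value. As $V\ge1$,
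$$X(\rho)\le C(R-\rho)^{-n-p}\int_{B_R}V^q.\tag{7.2}$$

Let $v=\min(V,L/2)^{(p-1-\kappa)/p}$. If $\delta v\ne0$, then $|u|>L/2$ at one of the two points, so $\bar\theta\ge\frac13$. For such pairs,
$$|\delta v|^p\le\bar V^{-1-\kappa}|\delta u|^p\le3w|\delta u|^p.$$
Also $\int_{B_R}v^p\le\int_{B_R}V^{p-1}\le C$ and $\min(V,L/2)\ge V/8$ in $B_R$. So (S) gives
$$\int_{B_R}V^{\chi(p-1-\kappa)}\le C(1+X(R))^\chi.$$

Define $\nu$ by $q=(1-\nu)(p-1)+\nu\chi(p-1-\kappa)$. Then $\nu\to0^+$ as $\kappa\to0^+$. Fix $\kappa$ so that $0<\nu\le1/(2\chi)$. Hölder's inequality gives $\int_{B_R}V^q\le C(1+X(R))^{1/2}$, and (7.2) becomes
$$X(\rho)\le\tfrac12X(R)+C(R-\rho)^{-2(n+p)}.$$
By (I2), $X(\frac14)\le C$. In particular,
$$\iint_{B_{1/4}\times B_{1/4}}\bar\theta|\delta u|^pd\mu\le CL.\tag{7.3}$$

*Step 3: a competitor for the capacity.* Let $\psi=\min(1,2|u-c|/L)$. Again $\delta\psi\ne0$ implies $\bar\theta\ge\frac13$. By (7.3) and $\psi^p\le\psi^{p-1}$,
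$$[\psi]^p_{W^{s,p}(B_{1/4})}+\|\psi\|^p_{L^p(B_{1/4})}\le CL^{1-p}.$$
Choose $\eta\in C_c^\infty(B_{3r/2})$ with $\eta=1$ on $\overline{B_r}$ and $|\eta|+|\nabla\eta|\le C$. Then $[\eta\psi]^p_{W^{s,p}(\mathbb R^n)}\le CL^{1-p}$.

The bounded function $\eta(1-\psi)$ vanishes where $|u|\le l$. By Lemma 1(b), it is the limit in $W^{s,p}$ of functions $\varphi_i\in C_c^\infty(\Omega)$. After multiplying by a fixed smooth cutoff, we may assume that each $\varphi_i$ is supported in $B_{2r}$. The functions $\eta-\varphi_i\in C_c^\infty(B_{2r})$ equal $1$ on $\overline{B_r}\setminus\Omega$ and converge to $\eta\psi$. This proves the capacity bound. ∎

**Proof of Theorem B.** Normalize $x_0=0$, $g(0)=0$ and $R=1$, and let $l>\sup_{B_2}|g|$. Given $r\le\frac14$, choose $j_*\ge0$ with $r_{j_*}/16<r\le r_{j_*}/4$. Then $M(r)\le M_{j_*}$.

Suppose that $M_{j_*}\ge K_1l$. For $0\le i\le j_*+1$ put
$$\gamma_i=\sup_{r_i/32\le\rho\le r_i/8}\gamma(\rho),\qquad Y_i=M_{j_*}+\sum_{j=i}^{j_*}T_j.$$
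Let $i\le j_*$. Corollary 8 gives $Y_i\le C(T_i+M_i)$. Lemma 9 at scale $r_i$, together with $\gamma_i\le C$, gives $\gamma_i(T_i+M_i)\le CT_i$. Hence
$$Y_i-Y_{i+1}=T_i\ge\gamma_iY_i/C.$$
Iterating this inequality,
$$M_{j_*}=Y_{j_*+1}\le C(T_0+M_0)\exp\Big(-\frac1C\sum_{i=0}^{j_*}\gamma_i\Big).$$
We have $\int_r^1\gamma\,d\rho/\rho\le C+\log4\sum_{i\le j_*}\gamma_i$. By (6.1), $T_0+M_0\le C(l+T(0,1))$. Therefore
$$M(r)\le Cl+C\,T(0,1)\exp\Big(-\frac1C\int_r^1\gamma(\rho)\frac{d\rho}\rho\Big).$$
This bound is trivial in the remaining case $M_{j_*}<K_1l$. Letting $l$ decrease to $\sup_{B_2}|g|$ proves (1.2). The estimate holds pointwise in $\Omega$ by Theorem A.

If the Wiener integral diverges, let $r\to0$ and then $R\to0$ in (1.2). This shows that $x_0$ is regular.

Conversely, let $x_0$ be regular for the system, and let $e\in\mathbb R^N$ be a unit vector. If $v$ is the scalar solution with a scalar datum $g$, then $ve$ is the solution with datum $ge$. So $x_0$ is regular for the scalar equation. For $N=1$, regularity is equivalent to divergence of the Wiener integral, by [13, Theorem 1.1] and [14, Remark 1.5]; see also [2, Theorem 1.1]. ∎
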